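\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathrm H}
\newcommand{\bd}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of stability in the flat torus]{A short proof of the
stability of the surface diffusion flow and volume-preserving mean curvature
flow in the flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

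\begin{document}

\begin{abstract}
We give a short proof of a theorem of De Gennaro, Diana, Kubin and Kubin: in a
flat torus of any dimension, strictly stable sets are exponentially stable, up
to translations, for the volume-preserving mean curvature flow and the surface
diffusion flow. We add to the velocity two damping terms that only translate
the solution but make the linearized operator invertible. The implicit function
theorem then gives global existence, smoothness and the decay of all
derivatives at once. Initial closeness in $C^{1,\beta}$, $\beta>0$, is enough.

\vskip5pt\noindent
\textsc{Keywords}: Geometric evolutions; volume constraint; maximal regularity.

\vskip5pt\noindent
\textsc{AMS subject classifications}: 53E10; 53E40; 35B35; 35B40.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the long-time behaviour of two geometric flows in the flat
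torus $\T^N=\R^N/\mathbb Z^N$, $N\ge2$. A family of smooth sets $E_t$ moves by
the \emph{volume-preserving mean curvature flow} if its outer normal velocity
is
\begin{equation}\label{mcf}
V_t=-\HH_{E_t}+\bar\HH_{E_t}\quad\text{on }\bd E_t,
\end{equation}
where $\HH_{E_t}$ is the mean curvature and $\bar\HH_{E_t}$ is its average. It
moves by the \emph{surface diffusion flow} if
\begin{equation}\label{sdf}
V_t=\Delta_{E_t}\HH_{E_t}\quad\text{on }\bd E_t,
\end{equation}
with $\Delta_{E_t}$ the Laplace--Beltrami operator of $\bd E_t$. Both laws keep
the volume fixed and decrease the perimeter. One therefore expects a strictly
stable critical set of the perimeter (Definition~\ref{def:stable}) to attract,
up to translations, all nearby sets of the same volume.

For spheres this was shown in \cite{ES,EMS} by means of centre manifolds; see
also \cite{LS}. General strictly stable sets in $\T^3$ were treated by energy
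methods, in \cite{AFJM} for \eqref{sdf} and in \cite{Nii} for \eqref{mcf}. The
energy method for \eqref{sdf} is extended to higher dimensions in \cite{DFM},
under a smallness condition on derivatives of the curvature. De Gennaro, Diana,
Kubin and Kubin \cite{DDKK} settled both flows in every dimension, for data
that are small in $C^{1,1}$. Their proof combines a quantitative Alexandrov
inequality \cite{DK23} and a quantitative isoperimetric inequality \cite{AFM}
with a short-time theory for each flow. The flow is restarted on successive
time intervals, and a further argument shows that the translations converge.
The same scheme has recently been applied to the modified Mullins--Sekerka flow
\cite{DK26}.

We prove their theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $E\subset\T^N$ be a strictly stable set and let $\beta\in(0,1)$. There are
$\delta,\omega>0$, depending only on $E$ and $\beta$, with the following
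property. Let $E_0=E_{u_0}$ be a normal deformation of $E$
(Definition~\ref{def:normal}) with $|E_0|=|E|$ and
$\|u_0\|_{C^{1,\beta}(\bd E)}\le\delta$. Then, for each of the flows
\eqref{mcf} and \eqref{sdf}:
\begin{itemize}
\item[(i)] There is a solution $(E_t)_{t\ge0}$ which is smooth for $t>0$ and
converges to $E_0$ in $C^1$ as $t\to0$.
\item[(ii)] There is $\tau\in\T^N$ such that, for all $t>0$, the set $E_t$ is
the normal deformation of $E+\tau$ induced by a smooth function $w(\cdot,t)$,
and for all $k\in\N$ and $t_0>0$
\begin{equation}\label{decay}
\|w(\cdot,t)\|_{C^k(\bd E+\tau)}\le C(E,\beta,k,t_0)\,e^{-\omega t}
\qquad\text{for }t\ge t_0 .
\end{equation}
If $u_0$ is smooth, then the flow is smooth up to $t=0$ and \eqref{decay} holds
with $t_0=0$, the constant depending also on $u_0$.
\item[(iii)] Let a smooth solution on $(0,T)$ have the form $E_{v(\cdot,t)}$
for small $t$, where $v(\cdot,t)$ stays bounded in $C^{1,\beta}$ and tends
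uniformly to $u_0$ as $t\to0$. Then it coincides with $E_t$.
\end{itemize}
\end{theorem}

Since $C^{1,1}\hookrightarrow C^{1,\beta}$, this contains
\cite[Theorem~0.1]{DDKK}, and by (iii) the flow is the one considered there. In
that statement the decay estimate is written for all $t>0$. This can hold for
every $k$ only if $E_0$ is smooth, and in that case (ii) gives it. For rough
data it has to be read as in \eqref{decay}.

The idea of the proof is as follows. The linearizations of \eqref{mcf} and
\eqref{sdf} at $E$ have a kernel, caused by translations and by the
conservation of volume. We remove it by changing the equation. For sets $F_t$
given by a height function $u$ over $\bd E$, we subtract from the velocity the
two terms
\[
|F_t|-|E|\qquad\text{and}\qquad
\Big(\int_{\bd E}u\,\nu_E\Big)\cdot\nu_{F_t}.
\]
The first one vanishes along the evolution if it does so initially, and the
second one is the velocity of a translation. Hence the new flow is a translate
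of the old one. However, its linearized operator has only positive eigenvalues
(Lemma~\ref{spectrum}). The implicit function theorem, in a space of
exponentially decaying functions, then produces the solution on the whole of
$[0,\infty)$. By carrying along one extra parameter, it also gives smoothness
and the decay of all derivatives (Proposition~\ref{damped}).

The two flows are treated together. We need no geometric inequality, no
short-time existence theorem, no curvature estimate and no continuation
argument. Besides embedding and interpolation inequalities, the only analytic
input for (i) and (ii) is maximal regularity for one fixed linear operator with
smooth coefficients. It takes the place of the linear Schauder estimates in
\cite{DDKK}.

We end with the origin of the ideas. The closest method is the generalized
principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ}
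(see also \cite{PS,MW}), which is the standard functional-analytic route to
results of this kind. It requires one to identify the manifold of equilibria
and to check that the zero eigenvalue is semisimple. Its proof then passes to a
normal form and extends a local solution by a priori estimates. The damping
makes all of this unnecessary, and we do not use that principle. Splitting off
a group motion is the idea of the freezing method \cite{BT}, where the motion
is fixed by a phase condition instead of an explicit feedback. Damping a
conserved constraint goes back to Baumgarte \cite{Bau}. The implicit function
theorem is used in exponentially weighted spaces, for instance, in \cite{SW}.
Obtaining regularity from smooth dependence on an artificial parameter is
Angenent's trick \cite{Ang}, developed further in \cite{EPS,KL}.

\section{Preliminary results}

Let $E\subset\T^N$ be an open set with boundary $\Sigma$ of class $C^2$. We
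write $\nu$ for its outer normal, $B=d\nu$ for the second fundamental form,
$\HH_E=\operatorname{tr}B$, and $P(E)=\mathcal H^{N-1}(\Sigma)$. Unless stated
otherwise, function spaces, the operators $\n$ and $\Delta$, averages $\bar f$
and the $L^2$ product $\la\cdot,\cdot\ra$ refer to $\Sigma$. Set
\[
L\varphi=-\Delta\varphi-|B|^2\varphi,\qquad
Q(\varphi)=\int_\Sigma|\n\varphi|^2-|B|^2|\varphi|^2 ,
\]
and
\[
T=\{a\cdot\nu:a\in\R^N\},\qquad
T^\perp=\Big\{\varphi\in H^1:\int_\Sigma\varphi=0,\
\int_\Sigma\varphi\,\nu=0\Big\}.
\]
At a critical set, $Q$ is the second variation of the perimeter along
volume-preserving variations.

\begin{definition}\label{def:stable}
The set $E$ is \emph{strictly stable} if $\HH_E$ is constant and
$Q(\varphi)>0$ for every $\varphi\in T^\perp\setminus\{0\}$.
\end{definition}

From now on $E$ is strictly stable, and $\Sigma$ is smooth by elliptic
regularity. We do not assume that $\Sigma$ is connected. The divergence theorem
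gives $\int_\Sigma\nu=0$, and $L$ vanishes on $T$ because translations do not
change the mean curvature. Thus $Q(\varphi)$ does not change when an element of
$T$ is added to $\varphi$, and so
\begin{equation}\label{positive}
Q(\varphi)>0\qquad\text{whenever }\int_\Sigma\varphi=0\text{ and }
\varphi\notin T .
\end{equation}

Near $\Sigma$, the nearest point projection $\pi$ and the signed distance $\sd$
are smooth, and $y=\pi(y)+\sd(y)\,\nu(\pi(y))$.

\begin{definition}\label{def:normal}
For $u$ small in $C^1$, the \emph{normal deformation} $E_u$ is the set close to
$E$ whose boundary is $\{x+u(x)\nu(x):x\in\Sigma\}$.
\end{definition}

We pull back the geometry of $\bd E_u$ to $\Sigma$ by $x\mapsto x+u(x)\nu(x)$.
The metric, the area element and an outer normal vector are
\[
g_u=(I+uB)^2+\n u\otimes\n u,\qquad J_u=\sqrt{\det g_u},\qquad
n_u=\nu-(I+uB)^{-1}\n u .
\]
Since $\nu\cdot n_u=1$, a family $E_{u(\cdot,t)}$ has normal velocity
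$\bd_tu/|n_u|$. We denote by $\HH_u$ the mean curvature and by
$\Delta_u=J_u^{-1}\operatorname{div}(J_ug_u^{-1}\n\,\cdot\,)$ the
Laplace--Beltrami operator. We shall use the classical formulas
\begin{equation}\label{formulas}
\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}
\HH_{\varepsilon\varphi}=L\varphi,\qquad
|E_u|-|E|=\int_\Sigma\int_0^{u}\det(I+rB)\ud r .
\end{equation}

\subsection{The linear theory}

Let $d$ be the order of the flow, so $d=2$ for \eqref{mcf} and $d=4$ for
\eqref{sdf}. Fix
\[
\vartheta=1+\frac\beta2,\qquad q=\frac d{d-\vartheta},\qquad p>\frac{2N}\beta .
\]
For $\omega\ge0$ consider the following Banach spaces, with their natural
norms:
\begin{align*}
X&=\{u:\ e^{\omega t}u\in W^{1,q}(\R_+;L^p)\cap L^q(\R_+;W^{d,p})\},\\
Y&=\{f:\ e^{\omega t}f\in L^q(\R_+;L^p)\},\\
Z&=(L^p,W^{d,p})_{1-1/q,\,q}=B^{\vartheta}_{p,q}.
\end{align*}
The exponents satisfy $1+(N-1)/p<\vartheta<1+\beta$. Hence
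$C^{1,\beta}\hookrightarrow Z\hookrightarrow C^1$, and the first embedding is
compact \cite{Tri}. By the trace theorem \cite[Theorem~III.4.10.2]{Am95}, every
$u\in X$ is continuous from $[0,\infty)$ to $Z$, and
\begin{equation}\label{trace}
\|u(t)\|_{C^1}\le C\|u(t)\|_Z\le Ce^{-\omega t}\|u\|_X
\qquad\text{for all }t\ge0 .
\end{equation}

We recall the maximal regularity theorem in the form we need. It holds on any
smooth closed manifold $\Sigma$.

\begin{theorem}\label{maxreg}
Let $A=(-\Delta)^{d/2}+K$, where $K:W^{d-1,p}\to L^p$ is linear and bounded.
Then $A$, with domain $W^{d,p}$, has compact resolvent in $L^p$. If all its
eigenvalues have real part greater than $\omega$, then
\[
X\to Y\times Z,\qquad v\mapsto(\bd_tv+Av,\ v(0)),
\]
is an isomorphism.
\end{theorem}

For $(-\Delta)^{d/2}$ on bounded time intervals and $q=p$, see \cite{Am17}.
Maximal regularity is independent of $q$, survives lower order perturbations,
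and extends to $\R_+$ when the semigroup is exponentially stable \cite{Dore}.
Applied to $A-\omega$, these facts give the statement above. A textbook account
is \cite[Sections~3.5 and~6.4]{PS}.

\subsection{The nonlinear terms}

Only the general shape of the equations will matter. An \emph{expression of
weight at most $k$} is a finite sum of terms
\begin{equation}\label{term}
a(x,u,\n u)\big[\n^{j_1}u,\dots,\n^{j_l}u\big],\qquad
l\ge0,\quad j_i\ge2,\quad \sum_i(j_i-1)\le k,
\end{equation}
where $a$ is a multilinear form depending smoothly on $x$ and on small
$(u,\n u)$. Weights add under products, and a derivative raises the weight by
at most one. Thus $g_u$, $J_u$, $n_u$ have weight $0$, while $\HH_u$ has weight
at most $1$ and $\Delta_u\HH_u$ has weight at most $3$.

We call an operator \emph{admissible} if it is a finite sum of terms
\[
R(u)\qquad\text{or}\qquad a(u)\,\frac{\int_\Sigma R(u)}{\int_\Sigma c(u)},
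\]
where $R$ has weight at most $d-1$ and vanishes for $u\equiv0$, and where $a$
and $c>0$ have weight $0$. All coefficients may also depend smoothly on a small
parameter $z\in\R^m$.

\begin{lemma}\label{smooth}
If $G$ is admissible, then $(z,u)\mapsto G(z(t),u(t))$ is a $C^\infty$ map from
a neighbourhood of the origin in $L^\infty(\R_+;\R^m)\times X$ to $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal B=L^\infty(\Sigma\times\R_+)$. By \eqref{trace}, the components
of $(z,u,\n u)$ are bounded linear functions of $(z,u)$ with values in
$\mathcal B$. By Taylor's formula, every expression of weight $0$ therefore
defines a smooth map into $\mathcal B$, and so does $1/\int_\Sigma c(u)$.
Multiplication $\mathcal B\times Y\to Y$ is bounded, and so is integration over
$\Sigma$ as an operator on $Y$. It remains to treat $R(u)$.

The part of $R$ with $l=0$ vanishes for $u\equiv0$. It can thus be written as
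$a_0u+a_1\cdot\n u$ with $a_0,a_1$ of weight $0$, and it is smooth into $Y$.
For a term \eqref{term} with $l\ge1$, put $k=1+\sum_i(j_i-1)\le d$ and
$\theta_i=(j_i-1)/(k-1)$, so that $\sum_i\theta_i=1$. The Gagliardo--Nirenberg
inequality \cite{Aub}, applied to $\n u$, reads
\[
\|\n^{j_i}u\|_{L^{p/\theta_i}}\le
C\|u\|_{C^1}^{1-\theta_i}\|u\|_{W^{k,p}}^{\theta_i}.
\]
Together with \eqref{trace}, it bounds $e^{\omega t}\n^{j_i}u$ in
$L^{q/\theta_i}(\R_+;L^{p/\theta_i})$ by $C\|u\|_X$. By H\"older's inequality,
\[
(u_1,\dots,u_l)\mapsto\n^{j_1}u_1\otimes\dots\otimes\n^{j_l}u_l
\]
is a bounded multilinear map from $X^l$ to $Y$, and hence it is smooth.
\end{proof}

\section{Stability}

\subsection{Stability of the damped flow}

Let $V(u)$ be the right-hand side of \eqref{mcf} or \eqref{sdf} for the set
$E_u$. In terms of $h_u=\HH_u-\HH_E$,
\[
V(u)=\frac{\int_\Sigma h_uJ_u}{\int_\Sigma J_u}-h_u\quad(d=2),\qquad
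V(u)=\Delta_uh_u\quad(d=4).
\]
Set $b(u)=\int_\Sigma u\,\nu\in\R^N$. The \emph{damped flow} is the equation
\begin{equation}\label{eq:damped}
\bd_tu=G(u):=|n_u|\big(V(u)-|E_u|+|E|\big)-b(u)\cdot n_u .
\end{equation}
Since $h_0=0$, the formulas above and \eqref{formulas} show that $G$ is
admissible, and that its linearization at $0$ is $-A$, where
\[
A\varphi=ML\varphi+\int_\Sigma\varphi+b(\varphi)\cdot\nu,\qquad
M\psi=\begin{cases}\psi-\bar\psi&\text{if }d=2,\\
-\Delta\psi&\text{if }d=4.\end{cases}
\]
The operator $A$ has the form required in Theorem~\ref{maxreg}. In both cases
$\int_\Sigma M\psi=0$ and $\la M\psi,\psi\ra\ge0$, with equality only if $\psi$
is locally constant.

The next lemma is the only place where strict stability is used.

\begin{lemma}\label{spectrum}
All eigenvalues of $A$ are real and positive.
\end{lemma}

\begin{proof}
We complexify $T$ and $T^\perp$; the positivity properties of $Q$ persist. Let
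$A\varphi=\lambda\varphi$ with $\varphi\ne0$. Integrating over $\Sigma$ gives
$\lambda\int_\Sigma\varphi=P(E)\int_\Sigma\varphi$. So either $\lambda=P(E)>0$,
or $\int_\Sigma\varphi=0$, as we now assume.

If $\varphi\in T$, then $L\varphi=0$ and $b(\varphi)\neq0$. Hence
$\lambda\|\varphi\|_{L^2}^2=|b(\varphi)|^2>0$.

If $\varphi\notin T$, then $Q(\varphi)>0$ by \eqref{positive}. The function
$\psi=L\varphi$ is orthogonal to $T$, since $L$ is symmetric and vanishes on
$T$. Testing the equation with $\psi$, we get
\[
\lambda\,Q(\varphi)=\la M\psi,\psi\ra\ge0 ,
\]
so $\lambda\ge0$. Suppose that $\lambda=0$. Then $\psi$ is locally constant, so
$\psi-\bar\psi\in T^\perp$ satisfies $Q(\psi-\bar\psi)\le0$. By strict
stability $\psi$ is constant. But then $Q(\varphi)=\la\psi,\varphi\ra=0$, a
contradiction.
\end{proof}

Since $A$ has compact resolvent, it has a least eigenvalue $\lambda_1>0$. We
fix $\omega\in(0,\lambda_1)$ in the definition of $X$ and $Y$.

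\begin{proposition}\label{damped}
There is $\delta_0>0$ such that, whenever $\|u_0\|_Z<\delta_0$, equation
\eqref{eq:damped} has a solution $u\in X$ with $u(0)=u_0$ and
$\|u\|_X\le C\|u_0\|_Z$, depending continuously on $u_0$. It is smooth on
$\Sigma\times(0,\infty)$, and for every $k\in\N$
\begin{equation}\label{higher}
\|u(t)\|_{C^k}\le C_k\,(1-e^{-t})^{-k}e^{-\omega t}\qquad\text{for }t>0,
\end{equation}
with $C_k$ uniform on compact subsets of $\{\|u_0\|_Z<\delta_0\}$. If $u_0$ is
smooth, then $u$ is smooth on $\Sigma\times[0,\infty)$ and the factor
$(1-e^{-t})^{-k}$ can be omitted, with $C_k$ depending on $u_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We embed \eqref{eq:damped} in a family of equations.

For small $\sigma\in\R^N$, the map $\phi_\sigma(x)=\pi(x+\sigma)$ is a
diffeomorphism of $\Sigma$, and $\phi_0$ is the identity. Let
$\chi(t)=1-e^{-t}$. For $u\in X$ and small $s\in\R^N$ put
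\[
u^s(x,t)=u\big(\phi_{\chi(t)s}(x),t\big).
\]
By the chain rule $\|u^s\|_X\le C\|u\|_X$. Moreover, if $u$ solves
\eqref{eq:damped}, then $v=u^s$ solves
\begin{equation}\label{family}
\bd_tv=\mathcal G(s,v):=G\big(v\circ\phi_\sigma^{-1}\big)\circ\phi_\sigma
+\big((d\phi_\sigma)^{-1}(D_\sigma\phi_\sigma)\,\sigma'\big)\cdot\n v,
\end{equation}
where $\sigma=\chi(t)s$ and $\sigma'=\chi'(t)s$. A smooth change of variables
on $\Sigma$ does not increase weights, and in the integrals it only adds a
smooth positive Jacobian. So the right-hand side of \eqref{family} is
admissible, with parameter $z=(\sigma,\sigma')$. As $\chi$ and $\chi'$ are
bounded, Lemma~\ref{smooth} shows that $\mathcal G$ is a smooth map from a
neighbourhood of the origin in $\R^N\times X$ to $Y$. Note that
$\mathcal G(0,\cdot)=G$.

\smallskip\noindent
\textbf{Step 2.} We solve all these equations at once.

The smooth map
\[
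(s,v_0,v)\mapsto\big(\bd_tv-\mathcal G(s,v),\ v(0)-v_0\big)\in Y\times Z
\]
vanishes at the origin of $\R^N\times Z\times X$. Its derivative there with
respect to $v$ is $v\mapsto(\bd_tv+Av,v(0))$, which is an isomorphism by
Theorem~\ref{maxreg} and Lemma~\ref{spectrum}. The implicit function theorem
gives $r,\rho>0$ and a $C^\infty$ map $S$, defined for $|s|<r$ and
$\|v_0\|_Z<r$, such that $S(s,v_0)$ is the only solution of \eqref{family} with
$v(0)=v_0$ and $\|v\|_X<\rho$.

We set $u=S(0,u_0)$. It solves \eqref{eq:damped}, and $\|u\|_X\le C\|u_0\|_Z$
for small $u_0$ because $S(0,0)=0$.

\smallskip\noindent
\textbf{Step 3.} We read off the regularity of $u$.

If $\delta_0$ is small, then $\|u^s\|_X<\rho$ and $\|u^s(0)\|_Z<r$ for all
small $s$. By Step~1 and the uniqueness in Step~2,
\begin{equation}\label{identity}
u^s=S\big(s,u^s(0)\big).
\end{equation}
Here $u^s(0)=u_0$, since $\chi(0)=0$. Hence $s\mapsto u^s$ is smooth with
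values in $X$. Now $u^s(x,t)=U(x+\chi(t)s,t)$, where $U(y,t)=u(\pi(y),t)$ is
the extension of $u$ to a neighbourhood of $\Sigma$. By \eqref{trace}, for
$t>0$ the function $U(\cdot,t)$ is therefore smooth near each $x\in\Sigma$, and
for every multi-index $\gamma$
\[
\chi(t)^{|\gamma|}\,\bd_y^\gamma U(x,t)=\big(\bd_s^\gamma S(0,u_0)\big)(x,t).
\]
The right-hand side is continuous in $(x,t)$ and bounded by
$Ce^{-\omega t}\|\bd_s^\gamma S(0,u_0)\|_X$. This norm is a continuous function
of $u_0$, so it is bounded on compact sets, and \eqref{higher} follows. All
space derivatives of $u$ are continuous on $\Sigma\times(0,\infty)$.
Differentiating \eqref{eq:damped} repeatedly, we see that the same holds for
all mixed derivatives.

If $u_0$ is smooth, we repeat the three steps with $\chi\equiv1$, decreasing
$\delta_0$ once, independently of $u_0$. This does not change $u$. Now
$u^s(0)=u_0\circ\phi_s$, which is smooth in $s$ with values in $Z$. By
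\eqref{identity}, $s\mapsto u^s$ is again smooth with values in $X$, and the
argument above applies up to $t=0$.
\end{proof}

\subsection{Stability of the two flows}

It only remains to undo the damping.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\delta$ so small that the ball $\{\|u_0\|_{C^{1,\beta}}\le\delta\}$
lies in a compact subset of $\{\|u_0\|_Z<\delta_0\}$. Let $u$ be given by
Proposition~\ref{damped}.

\smallskip\noindent
\textbf{Step 1.} We prove (i).

Put $F_t=E_{u(t)}$ and $m(t)=|F_t|-|E|$. By \eqref{eq:damped}, the normal
velocity of $F_t$ is
\[
V(u(t))-m(t)-b(u(t))\cdot\nu_{F_t}.
\]
The first and the last term have zero integral over $\bd F_t$, so
$m'=-P(F_t)\,m$ for $t>0$. Thus $m^2$ is nonincreasing. Since $m$ is continuous
and $m(0)=0$, we get $m\equiv0$. Consequently the sets
\[
E_t=F_t+\xi(t),\qquad \xi(t)=\int_0^tb(u(t'))\ud t',
\]
have normal velocity $V(u(t))$. As \eqref{mcf} and \eqref{sdf} are invariant
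under translations, $E_t$ solves the flow under consideration. It is smooth for
$t>0$, and up to $t=0$ if $u_0$ is smooth. It tends to $E_0$ in $C^1$ because
$u$ is continuous with values in $C^1$.

\smallskip\noindent
\textbf{Step 2.} We prove (ii).

By \eqref{trace} we have $|b(u(t))|\le C\delta e^{-\omega t}$. So $\xi(t)$ has
a limit $\tau$, and $|\xi(t)-\tau|\le C\delta e^{-\omega t}$. The boundary of
$E_t-\tau$ is parametrized by $x\mapsto x+\eta_t(x)$, where
\[
\eta_t=u(t)\,\nu+\xi(t)-\tau,\qquad \|\eta_t\|_{C^1}\le C\delta .
\]
If $\delta$ is small, the maps $\Psi_t(x)=\pi(x+\eta_t(x))$ are uniformly
$C^1$-close to the identity. They are thus diffeomorphisms of $\Sigma$, with
$(d\Psi_t)^{-1}$ uniformly bounded. It follows that $E_t-\tau=E_{w(t)}$, where
\[
w(\Psi_t(x),t)=\sd(x+\eta_t(x))
=\eta_t(x)\cdot\int_0^1D\sd\big(x+\theta\,\eta_t(x)\big)\ud\theta .
\]
By the chain rule, $\|w(t)\|_{C^k}\le C\|\eta_t\|_{C^k}$, where $C$ depends
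only on $E$, $k$ and an upper bound for $\|\eta_t\|_{C^k}$.
Proposition~\ref{damped} gives $\|\eta_t\|_{C^k}\le Ce^{-\omega t}$ for
$t\ge t_0$, and for all $t\ge0$ if $u_0$ is smooth. After translating $w$ by
$\tau$, this is \eqref{decay}.

\smallskip\noindent
\textbf{Step 3.} We prove (iii).

Let $\tilde E_t$ be a solution as in (iii). Its volume is constant, hence equal
to $|E|$. The compact embedding $C^{1,\beta}\hookrightarrow Z$ gives
$v(\varepsilon)\to u_0$ in $Z$ as $\varepsilon\to0$. For small $\varepsilon$,
Proposition~\ref{damped} and Step~1 therefore apply to the smooth datum
$v(\varepsilon)$. They produce a flow $E^\varepsilon_t$ that is smooth up to
$t=0$. Smooth flows with the same smooth initial set coincide \cite{ES,EMS}, so
$E^\varepsilon_t=\tilde E_{\varepsilon+t}$ for $t<T-\varepsilon$. By the
continuous dependence in Proposition~\ref{damped}, $E_t^\varepsilon\to E_t$ as
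$\varepsilon\to0$. Hence $\tilde E_t=E_t$.
\end{proof}

\end{document}
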